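\documentclass[12pt,twoside,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Bergman projection on Fock-Sobolev spaces]
{A short proof of the boundedness criterion for the Bergman projection
on generalized Fock-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of C.~Cascante,
J.~F\`abrega and D.~Pascuas on the $L^p$--$L^q$ boundedness of the Bergman
projection of the weight $e^{-\alpha|z|^{2\ell}}$, $\ell\ge1$. It rests on
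two observations: a radial change of variables turns the normalized Bergman
kernel into a kernel with Gaussian decay, and for such kernels one averaging
argument gives the necessary conditions for all $1\le p,q\le\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\ell\ge1$, and write $dV$ for the multiple of Lebesgue measure on $\C^n$
that gives mass one to the unit ball. Given $1\le p\le\infty$, $\alpha>0$ and
$\rho\in\R$, the space $L^p_{\alpha,\rho}$ is defined by the norm
\[
\|f\|_{L^p_{\alpha,\rho}}
:=\bigl\|f(z)(1+|z|)^\rho e^{-\frac\alpha2|z|^{2\ell}}\bigr\|_{L^p(dV)}.
\]
Its entire functions form the generalized Fock-Sobolev space
$F^p_{\alpha,\rho}$. If $K_\alpha$ is the reproducing kernel of
$F^2_{\alpha,0}$, the Bergman projection of $L^2_{\alpha,0}$ onto this
subspace is
\begin{equation}\label{eqn:P}
P_\alpha f(z)=\int_{\C^n}K_\alpha(z,w)f(w)e^{-\alpha|w|^{2\ell}}dV(w).
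\end{equation}

The action of $P_\alpha$ on weighted $L^p$-spaces was studied for $\ell=1$ by
Janson, Peetre and Rochberg \cite[\S9]{JPR}. Bommier-Hato, Engli\v{s} and
Youssfi \cite{BEY} considered general $\ell$ and two finite exponents $p,q$,
without polynomial weights, and left some borderline cases open. Cascante,
F\`abrega and Pascuas settled those cases with the following result, which is
the subject of this note.

\begin{thm}[{\cite[Theorem 1.1]{CFP}}]\label{thm:main}
Let $\ell\ge1$, $\alpha,\beta,\gamma>0$, $\rho,\eta\in\R$ and
$1\le p,q\le\infty$. The operator
$P_\alpha:L^p_{\beta,\rho}\to L^q_{\gamma,\eta}$ is bounded exactly when
$\beta<2\alpha$ and, with $\kappa:=\alpha^2/(2\alpha-\beta)$, we are in one of
these cases:
\begin{enumerate}
\item[(i)] $\kappa<\gamma$.
\item[(ii)] $\kappa=\gamma$, $p\le q$ and
$\rho-\eta\ge2n(\ell-1)\bigl(\frac1p-\frac1q\bigr)$.
\item[(iii)] $\kappa=\gamma$, $q<p$ and
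$\rho-\eta>2n\bigl(\frac1q-\frac1p\bigr)$.
\end{enumerate}
\end{thm}

For the necessity we assume the norm inequality only for bounded functions
with compact support. For the sufficiency we show that \eqref{eqn:P} converges
absolutely, and satisfies the inequality, for every $f\in L^p_{\beta,\rho}$.

The proof in \cite{CFP} derives two-sided norm estimates of $K_\alpha$ from
the asymptotic expansions of Mittag-Leffler functions in sectors, and then
characterizes the embeddings between the spaces $F^p_{\alpha,\rho}$. The case
$q<p$ uses a covering lemma, local solutions of a
$\partial\overline\partial$-equation, the duality of these spaces,
Khinchine's inequality and, for $p=\infty$, complex interpolation.

None of these tools is needed here. Our proof has two ingredients. The first
is that, after a radial change of variables, the normalized Bergman kernel
becomes a function $\Omega$ such that, for all $x,y\in\C^n$,
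\begin{gather}
|\Omega(x,y)|\lesssim e^{-|x-y|^2/4},\qquad \Omega(x,x)\gtrsim1,
\label{eqn:size}\\
\Omega(x,y)=\overline{\Omega(y,x)}
=\int_{\C^n}\Omega(x,\xi)\,\Omega(\xi,y)\,dV(\xi)\label{eqn:repr}
\end{gather}
(see Proposition \ref{prop:Omega}). The second is a statement involving
neither $\ell$ nor holomorphic functions. Let $X^p_a$ be the space with norm
$\|f\|_{p,a}:=\|(1+|x|)^af(x)\|_{L^p(dV)}$.

\begin{thm}\label{thm:model}
Let $\Omega$ be a Borel function satisfying \eqref{eqn:size} and
\eqref{eqn:repr}, and put $Qf(x):=\int_{\C^n}\Omega(x,y)f(y)\,dV(y)$. For
$a,b\in\R$ and $1\le p,q\le\infty$, the operator $Q:X^p_a\to X^q_b$ is bounded
if and only if
\[
p\le q\ \text{ and }\ a\ge b,\qquad\text{or}\qquad
q<p\ \text{ and }\ a-b>2n\bigl(\tfrac1q-\tfrac1p\bigr).
\]
\end{thm}

Several ideas come from earlier work. The formula for $K_\alpha$ and the use
of dilations are in \cite[Sections 2 and 3]{BEY} and in \cite{CFP}.
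Domination by a Gaussian convolution is the classical method for $\ell=1$ (see
\cite{JPR,Zhu}). The two lemmas of Subsection \ref{sec:ML} are known, although
we prove them in full. The first follows from Pollard's complete monotonicity
theorem \cite{Pollard} by the argument in \cite[Theorem 1(a)]{GGPS}, and the
second is a weak form of the classical asymptotics on the positive axis.
Testing on sums of kernels with random signs is Luecking's idea
\cite{Luecking}, also used in \cite{CFP}. We pair two such sums, so that only
the orthogonality of the signs matters. This is the familiar principle that
the diagonal of a bounded matrix is bounded (see \cite{Tong}). Off-diagonal
kernel estimates for much wider classes of weights are proved by
$\overline\partial$-methods in \cite{DallAra,LWZ}. The contribution of this
note is the elementary passage to \eqref{eqn:size} and the resulting reduction
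to Theorem \ref{thm:model}.

Section \ref{sec:kernel} contains the construction of $\Omega$. Theorem
\ref{thm:model} is proved in Section \ref{sec:model}, and Theorem
\ref{thm:main} is deduced from it in Section \ref{sec:main}.

\medskip
{\bf Notations:}
We put $\N=\{0,1,2,\dots\}$, $t_+=\max(t,0)$,
$z\overline w=\sum_jz_j\overline w_j$ and $\frac1p+\frac1{p'}=1$, and use
standard multi-index notation. The arrow $\hookrightarrow$ denotes a
continuous inclusion. By $A\lesssim B$ we mean $A\le CB$ with $C$ depending
only on the fixed parameters, and $A\simeq B$ stands for
$A\lesssim B\lesssim A$.

\section{The Bergman kernel}\label{sec:kernel}

The mean of $|\zeta^\nu|^2$ over the unit sphere is
$(n-1)!\,\nu!/(n-1+k)!$, where $k=|\nu|$. Hence, in polar coordinates,
\[
\|z^\nu\|^2_{L^2_{\alpha,0}}
=\frac{n!\,\nu!}{(k+n)!}\,\alpha^{-(k+n)/\ell}\,
\Gamma\Bigl(1+\frac{k+n}\ell\Bigr).
\]
The monomials are an orthogonal basis of $F^2_{\alpha,0}$, so the multinomial
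theorem gives
\begin{equation}\label{eqn:K}
K_\alpha(z,w)=\alpha^{n/\ell}H(\alpha^{1/\ell}z\overline w),\qquad
H(\lambda):=\frac1{n!}\sum_{k=0}^\infty
\frac{(k+n)!}{\Gamma\bigl(1+\frac{k+n}\ell\bigr)}\,\frac{\lambda^k}{k!}.
\end{equation}

\subsection{On the function $H$}\label{sec:ML}\quad\par

The entire function $n!\,H$ is the $n$-th derivative of the Mittag-Leffler
function $E_{1/\ell}$. Thanks to the next lemma, we only have to estimate it
on $[0,\infty)$, where its series has no cancellation.

\begin{lem}\label{lem:Re}
$|H(\lambda)|\le H\bigl((\Re\lambda)_+\bigr)$ for every $\lambda\in\C$.
\end{lem}

\begin{proof}
We show that $H$ is a limit of positive mixtures of exponentials. Let
$\theta=1/\ell\in(0,1]$ and $s>0$. By Euler's formula
$\Gamma(1+s)=\lim_NN^s\prod_{j=1}^N\frac j{j+s}$,
\[
\frac{\Gamma(1+s)}{\Gamma(1+\theta s)}=\lim_{N\to\infty}M_N(s),\qquad
M_N(s):=N^{(1-\theta)s}\prod_{j=1}^N\frac{j+\theta s}{j+s}.
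\]
The sequence $M_N(s)$ is nondecreasing in $N$, because
\[
\log\frac{N+1+s}{N+1+\theta s}\le\frac{(1-\theta)s}{N+1}
\le(1-\theta)s\log\frac{N+1}N.
\]
Each factor
\[
\frac{j+\theta s}{j+s}=\theta+(1-\theta)\int_0^1t^s\,jt^{j-1}dt
\]
is the $s$-th moment of a random variable $Y_j$ with values in $[0,1]$. Take
the $Y_j$ independent and put $Z_N=N^{1-\theta}Y_1\cdots Y_N$. Then $Z_N$ is
bounded and nonnegative, and $\E[Z_N^s]=M_N(s)$. Dominated convergence in the
series \eqref{eqn:K} yields
\[
n!\,H(\lambda)=\lim_{N\to\infty}\sum_{k=0}^\infty M_N(k+n)\frac{\lambda^k}{k!}
=\lim_{N\to\infty}\E\bigl[Z_N^n\,e^{\lambda Z_N}\bigr].
\]
Now use $|e^{\lambda Z_N}|\le e^{(\Re\lambda)_+Z_N}$.
\end{proof}

\begin{lem}\label{lem:real}
$H(x)\simeq(1+x)^{n(\ell-1)}e^{x^\ell}$ for $x\ge0$.
\end{lem}

\begin{proof}
Both sides are positive and continuous, so we may suppose that
$t:=x^\ell\ge8$. We must show that $H(x)\simeq t^de^t$, where $d=n-n/\ell$.

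Write $k/\ell=m+\tau$, with $m\in\N$ and $0\le\tau<1$. Each $m\in\N$ comes from
at least one and at most $\ell+1$ values of $k$. We have
$(k+n)!/k!\simeq(m+1)^n$ and, by Stirling's formula,
$\Gamma(1+m+s)\simeq m!\,(m+1)^s$ uniformly for $0\le s\le n+1$. Thus the
$k$-th term of $H(x)$ is comparable to
\[
t^d\,\frac{t^m}{m!}\Bigl(\frac{m+1}t\Bigr)^{d-\tau}.
\]
Since $-1\le d-\tau\le n$,
\[
t^{-d}H(x)\lesssim\sum_{m=0}^\infty\frac{t^m}{m!}
\Bigl(\frac t{m+1}+\frac{(m+1)^n}{t^n}\Bigr)
\le e^t+t^{-n}(t^ne^t)^{(n)}\lesssim e^t.
\]
On the other hand, $\sum_m(m-t)^2t^m/m!=te^t$, so the indices with
$|m-t|>t/2$ contribute at most $4e^t/t\le e^t/2$ to $\sum_mt^m/m!$. The other
indices satisfy $\frac12\le\frac{m+1}t\le2$, and therefore
$t^{-d}H(x)\gtrsim e^t$.
\end{proof}

\subsection{The normalized kernel}\quad\par

Consider the homeomorphism of $\C^n$ given by
\[
\Phi(z):=\max(1,|z|)^{\ell-1}z.
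\]
It is smooth off the unit sphere, and $dV(\Phi(z))=J(z)\,dV(z)$, where
$J(z)=1$ for $|z|\le1$ and $J(z)=\ell|z|^{2n(\ell-1)}$ for $|z|>1$. In
particular,
\begin{equation}\label{eqn:J}
J(z)\simeq(1+|z|)^{2n(\ell-1)},\qquad 1+|\Phi(z)|\simeq(1+|z|)^\ell.
\end{equation}

\begin{prop}\label{prop:Omega}
Properties \eqref{eqn:size} and \eqref{eqn:repr} hold for the function
\[
\Omega(x,y):=\frac{K_1(z,w)\,e^{-\frac12|z|^{2\ell}-\frac12|w|^{2\ell}}}
{\sqrt{J(z)J(w)}}\qquad(x=\Phi(z),\ y=\Phi(w)).
\]
\end{prop}

\begin{proof}
Under the substitution $\xi=\Phi(u)$, \eqref{eqn:repr} becomes the symmetry
and the reproducing property of $K_1$. Since $K_1(z,z)=H(|z|^2)$, Lemma
\ref{lem:real} and \eqref{eqn:J} give $\Omega(x,x)\simeq1$.

By \eqref{eqn:J} we also have $(1+|z||w|)^{n(\ell-1)}\lesssim\sqrt{J(z)J(w)}$,
so Lemmas \ref{lem:Re} and \ref{lem:real} imply
\[
|\Omega(x,y)|\lesssim
\exp\bigl((\Re z\overline w)_+^\ell-\tfrac12|z|^{2\ell}-\tfrac12|w|^{2\ell}\bigr).
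\]
Here $|z|^{2\ell}\ge|x|^2-1$, $|w|^{2\ell}\ge|y|^2-1$ and
\[
(\Re z\overline w)_+^\ell\le(|z||w|)^{\ell-1}(\Re z\overline w)_+
\le(\Re x\overline y)_+.
\]
Hence the exponent is at most
\[
1-\tfrac12\min\bigl(|x-y|^2,\,|x|^2+|y|^2\bigr)\le1-\tfrac14|x-y|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:model}}\label{sec:model}

Define $r\in[1,\infty]$ and the weight $\omega$ by
\[
\tfrac1r=\bigl(\tfrac1q-\tfrac1p\bigr)_+,\qquad\omega(x)=(1+|x|)^{b-a}.
\]
The condition in the theorem says that $\omega\in L^r(dV)$. Equivalently,
$\omega$ is $r$-summable (bounded, if $r=\infty$) on the lattice
$\Lambda=\Z^n+i\Z^n$.

Let $G(x)=e^{-|x|}$. For each $c\in\R$, \eqref{eqn:size} and the inequality
$(1+|x|)^c\le(1+|x-y|)^{|c|}(1+|y|)^c$ give
\begin{equation}\label{eqn:G}
(1+|x|)^c\,|\Omega(x,y)|\lesssim G(x-y)\,(1+|y|)^c.
\end{equation}
As $G\in L^{p'}$, the integral $Qf(x)$ converges absolutely for every
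$f\in X^p_a$ and every $x$.

\subsection{Necessary conditions}\quad\par

Suppose that $\|Qf\|_{q,b}\lesssim\|f\|_{p,a}$ for bounded $f$ with compact
support. By truncation, dominated convergence and Fatou's lemma, the same
inequality holds for all $f\in X^p_a$.

Put $\Omega_j=\Omega(\cdot,j)$. By \eqref{eqn:repr} and \eqref{eqn:size},
\[
Q\Omega_j=\Omega_j,\qquad\int_{\C^n}|\Omega_j|^2dV=\Omega(j,j)\gtrsim1.
\]
Given a finite nonempty set $E\subset\Lambda$, numbers $u_j,v_j\ge0$ and signs
$\varepsilon_j=\pm1$, let
\[
f=\sum_{j\in E}\varepsilon_ju_j(1+|j|)^{-a}\,\Omega_j,\qquad
g=\sum_{j\in E}\varepsilon_jv_j(1+|j|)^{b}\,\Omega_j.
\]
The constants below do not depend on these choices. By \eqref{eqn:G},
$(1+|x|)^a|f(x)|\lesssim\sum_ju_jG(x-j)$. Since
$\sum_{j\in\Lambda}G(x-j)\lesssim1$, H\"older's inequality bounds the
right-hand side by a constant times $\bigl(\sum_ju_j^pG(x-j)\bigr)^{1/p}$, or
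times $\max_ju_j$ if $p=\infty$. Therefore $\|f\|_{p,a}\lesssim\|u\|_p$, where
$\|u\|_p$ is the usual sequence norm. In the same way,
$\|g\|_{q',-b}\lesssim\|v\|_{q'}$. As $f=Qf$,
\[
\Bigl|\int_{\C^n}f\,\overline g\,dV\Bigr|
\le\|Qf\|_{q,b}\,\|g\|_{q',-b}\lesssim\|u\|_p\|v\|_{q'}.
\]
The average of $\int f\overline g\,dV$ over all choices of signs is
$\sum_ju_jv_j\,\omega(j)\,\Omega(j,j)$. Hence
\[
\sum_{j\in E}u_jv_j\,\omega(j)\lesssim\|u\|_p\|v\|_{q'}.
\]

If $p\le q$, take for $E$ a single point to see that $\omega$ is bounded on
$\Lambda$. If $q<p$, then $r<\infty$ and $\frac1p+\frac1{q'}=1-\frac1r$. The
choice $u_j=\omega(j)^{r/p}$, $v_j=\omega(j)^{r/q'}$ shows that
$S=\sum_{j\in E}\omega(j)^r$ satisfies $S\lesssim S^{1-1/r}$. So $S\lesssim1$
for all $E$, and $\omega$ is $r$-summable on $\Lambda$.

\subsection{Sufficient conditions}\quad\par

Suppose that $\omega\in L^r$. Let $s=\max(p,q)$, so that
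$\frac1q=\frac1r+\frac1s$. Since $G\in L^1\cap L^\infty$ and $s\ge p$,
convolution with $G$ is bounded from $L^p$ to $L^s$ by Young's inequality.
With $F(y)=(1+|y|)^a|f(y)|$, estimate \eqref{eqn:G} gives
\[
\|Qf\|_{q,b}\lesssim\|\omega\,(G*F)\|_{L^q}
\le\|\omega\|_{L^r}\|G*F\|_{L^s}\lesssim\|F\|_{L^p}=\|f\|_{p,a}.
\]
Theorem \ref{thm:model} is proved.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Everything reduces to the borderline case $\gamma=\kappa$, which we state
separately.

\begin{prop}\label{prop:critical}
Let $0<\beta<2\alpha$ and $\kappa=\alpha^2/(2\alpha-\beta)$. The integral
\eqref{eqn:P} converges absolutely for every $f\in L^p_{\beta,\rho}$, and
$P_\alpha:L^p_{\beta,\rho}\to L^q_{\kappa,\eta}$ is bounded if and only if
$p,q,\rho,\eta$ are as in {\rm(ii)} or {\rm(iii)} of Theorem \ref{thm:main}.
\end{prop}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
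Comparing the weights, we see that for every exponent $q$
\begin{equation}\label{eqn:incl}
L^q_{\gamma_1,\eta_1}\hookrightarrow L^q_{\gamma_2,\eta_2}
\qquad(\gamma_1<\gamma_2,\ \eta_1,\eta_2\in\R).
\end{equation}
Let $\beta<2\alpha$. Proposition \ref{prop:critical} covers $\gamma=\kappa$.
It also shows that $P_\alpha:L^p_{\beta,\rho}\to L^q_{\kappa,\eta'}$ is bounded
for some values of $\eta'$ and unbounded for others. By \eqref{eqn:incl}, the
first fact gives boundedness into $L^q_{\gamma,\eta}$ when $\gamma>\kappa$,
and the second rules it out when $\gamma<\kappa$.

If $\beta\ge2\alpha$, choose $\beta'\in(0,2\alpha)$ with
$\alpha^2/(2\alpha-\beta')>\gamma$. We have just seen that $P_\alpha$ is
unbounded from $L^p_{\beta',\rho}$ to $L^q_{\gamma,\eta}$. Since
$L^p_{\beta',\rho}\hookrightarrow L^p_{\beta,\rho}$, it is unbounded from
$L^p_{\beta,\rho}$ as well.
\end{proof}

The proposition itself is Theorem \ref{thm:model} in other variables.

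\begin{proof}[Proof of Proposition \ref{prop:critical}]
For $\mu,\delta>0$, define $U_{\mu,\delta}$ by
\[
(U_{\mu,\delta}f)(\Phi(\delta z))
:=f(z)\,e^{-\frac\mu2|z|^{2\ell}}J(\delta z)^{-1/2}.
\]
This is a bijection of the measurable functions, and also of the bounded ones
with compact support. Changing variables and using \eqref{eqn:J}, we get
\[
\|U_{\mu,\delta}f\|_{p,a}\simeq\|f\|_{L^p_{\mu,\rho}},\qquad
\|U_{\mu,\delta}f\|_{q,b}\simeq\|f\|_{L^q_{\mu,\eta}},
\]
where $a$ and $b$ are given by
\[
\ell a=\rho-2n(\ell-1)\bigl(\tfrac1p-\tfrac12\bigr),\qquad
\ell b=\eta-2n(\ell-1)\bigl(\tfrac1q-\tfrac12\bigr).
\]

Let $Q$ be the operator with the kernel $\Omega$ of Proposition
\ref{prop:Omega}. Put $s=\kappa^{1/(2\ell)}$ and
$t=(2\alpha-\beta)^{1/(2\ell)}$. Then $st=\alpha^{1/\ell}$, so
$K_1(sz,tw)=(st)^{-n}K_\alpha(z,w)$ by \eqref{eqn:K}. The substitution
$y=\Phi(tw)$ gives
\[
(QU_{\beta,t}f)(\Phi(sz))
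=\frac{t^{2n}e^{-\frac\kappa2|z|^{2\ell}}}{J(sz)^{1/2}}
\int_{\C^n}K_1(sz,tw)f(w)e^{-\alpha|w|^{2\ell}}dV(w).
\]
For $f\in L^p_{\beta,\rho}$ the integral on the left converges absolutely,
hence so does \eqref{eqn:P}, and
\[
QU_{\beta,t}f=(t/s)^n\,U_{\kappa,s}P_\alpha f.
\]
Thus $P_\alpha:L^p_{\beta,\rho}\to L^q_{\kappa,\eta}$ is bounded if and only if
$Q:X^p_a\to X^q_b$ is. Finally,
\[
\ell(a-b)=\rho-\eta-2n(\ell-1)\bigl(\tfrac1p-\tfrac1q\bigr).
\]
So $a\ge b$ is the inequality in (ii), and $a-b>2n(\frac1q-\frac1p)$ is the
inequality in (iii). Theorem \ref{thm:model} now gives the result.
\end{proof}

\begin{rem}
The embedding theorem \cite[Theorem 1.2]{CFP} follows by taking
$\alpha=\beta$, so that $\kappa=\beta$. Indeed, for $f\in L^p_{\beta,\rho}$,
Lemma \ref{lem:real} allows us to integrate the series \eqref{eqn:K} term by
term in \eqref{eqn:P}, locally uniformly in $z$. So $P_\beta f$ is entire. If
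$f$ is itself entire, polar coordinates show that the $k$-th term is the
homogeneous part of $f$ of degree $k$, so $P_\beta f=f$. By Theorem
\ref{thm:main}, $P_\beta$ is therefore a bounded projection of
$L^p_{\beta,\rho}$ onto $F^p_{\beta,\rho}$. Consequently
$F^p_{\beta,\rho}\hookrightarrow F^q_{\gamma,\eta}$ if and only if
$P_\beta:L^p_{\beta,\rho}\to L^q_{\gamma,\eta}$ is bounded, that is, if and
only if one of (i)--(iii) holds with $\kappa=\beta$.
\end{rem}

\end{document}
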